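\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\dv}{div}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
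\newcommand{\Ci}{\mathbb{C}_\infty}
\newcommand{\G}{\Gamma}
\newcommand{\boz}{\boldsymbol{z}}

\begin{document}

\title[Isogenies and cuspidal divisors]{Isogenies, modular units and cuspidal divisors of Drinfeld modular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G09, 11G18}
\keywords{Drinfeld modules; isogenies; modular units; cuspidal divisor group}

\begin{abstract}
Papikian and Wei state two main theorems about the Drinfeld modular varieties $X_0^r(\fn)$ of square-free level. The first describes the modular units up to finite index, and we give it a short proof. The second asserts that the differences of cusps generate a finite group, of a specified order when the level is prime. We prove this for $r=2$, show that it is false for $r\geq 3$, and prove a corrected version in every rank. Our method is to compare leading coefficients in an isogeny. It needs no harmonic cochains, Fourier expansions or limit formula.
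\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
By a theorem of Ogg \cite{Ogg}, the difference of the two cusps of the modular curve $X_0(p)$ has order $(p-1)/\gcd(12,p-1)$. Gekeler \cite{GekelerUber}, \cite{GekelerDelta} found the counterpart for Drinfeld modular curves, and Papikian and Wei \cite{PW} took up the problem in arbitrary rank $r$. In each setting the crux is to decide which roots of a quotient of two discriminants are modular functions.

In \cite{PW} this is done on the Bruhat--Tits building. The discriminant is converted into a harmonic cochain, and the Fourier coefficients of that cochain are obtained from an Eisenstein series through the Kronecker limit formula of \cite{Wei}. A maximal root is then constructed and its character is computed.

The purpose of this note is to replace all of these steps by an elementary identity, \eqref{eqKey} below, between the discriminants of isogenous Drinfeld modules. The identity also gives the orders of the modular units at every cusp, and these show that one of the main theorems of \cite{PW} must be corrected.

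\subsection{Notation}
\begin{itemize}
\item $A=\F_q[T]$, $F=\F_q(T)$, and $|a|=q^{\deg a}$ for $0\neq a\in A$.
\item $\Ci$ is the completion of an algebraic closure of $F_\infty=\F_q(\!(1/T)\!)$.
\item $\fn\in A$ is monic and square-free, with $s$ prime factors. Divisors of $\fn$ are taken monic, and $\fp$ always denotes a prime.
\item $r\geq 2$, and $\Omega^r$ is the space of $\boz=(z_1,\dots,z_r)\in\Ci^r$ with $F_\infty$-independent coordinates and $z_r=1$.
\item $\phi^{\boz}$ is the Drinfeld module of the lattice $\Lambda_{\boz}=\sum Az_i$, and $\Delta_r(\boz)$ is the leading coefficient of $\phi_T^{\boz}$.
\item $\Theta_\fm(\boz)=\Delta_r(\boz)/\Delta_r(\fm z_1,z_2,\dots,z_r)$ for $\fm\mid\fn$.
\item $\G_0^r(\fn)\subset\GL_r(A)$ consists of the matrices with first column congruent to $(\ast,0,\dots,0)^t$ modulo $\fn$.
\item $Y=Y_0^r(\fn)=\G_0^r(\fn)\backslash\Omega^r$, and $X=X_0^r(\fn)$ is its Satake compactification. The \emph{cusps} are the prime divisors of $X$ contained in $X-Y$.
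\item $\Cl$ denotes the group of Weil divisor classes, and $\cC^r(\fn)\subset\Cl(X)$ is the subgroup generated by the differences of cusps.
\end{itemize}

\subsection{Main results}
Our first result is \cite[Thm.\ 1.1]{PW}.

\begin{thm}\label{thmA}
The quotient $(\cO(\Omega^r)^\times)^{\G_0^r(\fn)}/\Ci^\times$ is isomorphic to $\Z^{2^s-1}$, and the $\Theta_\fm$ with $1\neq\fm\mid\fn$ form a basis of a subgroup of finite index.
\end{thm}

Theorem 1.2 of \cite{PW} asserts that $\cC^r(\fn)$ is finite and that $\cC^r(\fp)$ is cyclic of order
\begin{equation}\label{eqPW}
\frac{|\fp|^{r-1}-1}{\gcd(q^r-1,|\fp|-1)}.
\end{equation}
\emph{For $r\geq3$ this is false, so we cannot prove it as stated.} For instance, $X_0^3(T)$ is a weighted projective plane with class group $\Z$, whereas \eqref{eqPW} would give a subgroup of order $q+1$; see Example \ref{exT}.

The reason is that in higher rank the cusps have different degrees. Each cusp $c$ is a finite cover of the unique cusp of $X_0^r(1)$. Let $\deg(c)$ be the degree of this cover, and extend $\deg$ linearly. Let $\cT^r(\fn)\subset\Cl(X)$ be the group of classes of the divisors of degree $0$ supported on the cusps. The corrected theorem reads as follows.

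\begin{thm}\label{thmB}\hfill
\begin{enumerate}
\item The group $\cT^r(\fn)$ is finite. The cusps generate a subgroup of $\Cl(X)$ isomorphic to $\Z\oplus\cT^r(\fn)$.
\item We have $\cC^2(\fn)=\cT^2(\fn)$. If $r\geq3$ and $\fn\neq1$, then $\cC^r(\fn)$ is infinite.
\item The variety $X_0^r(\fp)$ has two cusps $[\infty]$ and $[0]$, of degrees $1$ and $w=(|\fp|^{r-1}-1)/(|\fp|-1)$. The group $\cT^r(\fp)$ is generated by $[0]-w[\infty]$ and has order
$$
\frac{|\fp|-1}{\gcd(q^r-1,|\fp|-1)}.
$$
The image of $\cC^r(\fp)$ in $\Cl(X_0^r(\fp)-[0])$ is cyclic of order \eqref{eqPW}.
\end{enumerate}
\end{thm}

For $r=2$ this contains the whole of \cite[Thm.\ 1.2]{PW}. For $r\geq3$ the last assertion identifies the group whose order is \eqref{eqPW}.

Section \ref{sDisc} contains the basic identity and the two standard facts about modular varieties that we assume. In Section \ref{sUnits} we find the largest root of $\Theta_\fn$ by evaluating it at two points. In Section \ref{sCusps} we determine the cusps and deduce both theorems.

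\subsection{Some remarks about earlier work}
No result of \cite{PW} is used below, but several ingredients have precedents. Identity \eqref{eqKey} is the norm compatibility of \cite[Lem.\ 2.5]{Wei}. It is used in \cite[\S6]{PW}, which follows \cite{GekelerDelta}, to construct a root of $\Theta_\fn$, and our construction of the root is the same. What we add is that the identity also bounds the possible roots and determines the cusps.

Our bound adapts a classical rationality argument, which rests on the factor $p^{12}$ between the leading coefficients of $\Delta(z)/\Delta(pz)$ at the two cusps; cf.\ \cite{Ogg}, \cite{Ligozat}. The product structure of the matrix of orders is also familiar from eta quotients. For a recent analogue of Ligozat's criterion in rank $2$, see Ho \cite{Ho}. Orders of discriminant forms along the boundary in higher rank are computed by Gekeler \cite{Gekeler7} from product expansions.

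Proposition \ref{propAlg} is a special case of a theorem of Ducros \cite{Ducros}. We give a direct proof, borrowing from \cite[Prop.\ 7.4]{PW} the idea of restricting to a sufficiently general curve. Finally, Theorem \ref{thmB}(2) does not conflict with Kapranov's finiteness theorem \cite{Kapranov} for principal congruence subgroups, whose cusps are all conjugate and so have the same degree.

\section{Drinfeld discriminant function}\label{sDisc}

\subsection{Isogenies}
Let $\rho$ be a Drinfeld module of rank $r$ over a field $L\supset F$, and write
$$
\rho_T(x)=Tx+\cdots+\Delta(\rho)x^{q^r}.
$$
For a finite $A$-submodule $M\subset L^\sep$ of $\rho$, put
$$
e_M(x)=x\prod_{0\neq h\in M}\Big(1-\frac xh\Big),
$$
and let $\ell(M)$ be the leading coefficient of this $\F_q$-linear polynomial. The quotient $\rho/M$ is the Drinfeld module defined by $(\rho/M)_T\circ e_M=e_M\circ\rho_T$. Comparing leading coefficients gives
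\begin{equation}\label{eqKey}
\Delta(\rho/M)=\Delta(\rho)^{\#M}\,\ell(M)^{1-q^r}.
\end{equation}
If $M\subset M'$, then $\rho/M'=(\rho/M)/e_M(M')$. For $0\neq a\in A$ we have $e_{\rho[a]}=a^{-1}\rho_a$. Hence $(\rho/\rho[a])_T(x)=a^{-1}\rho_T(ax)$, and
\begin{equation}\label{eqScalar}
\Delta(\rho/\rho[a])=a^{q^r-1}\Delta(\rho).
\end{equation}

\begin{lem}\label{lemRed}
Let $v$ be a valuation of $L^\sep$ which is trivial on $F$. Assume that $\rho_T$ has integral coefficients and that its reduction defines a Drinfeld module $\bar\rho$ of rank $k\geq1$. Let $\rho[a]^0$ be the submodule of integral points of $\rho[a]$. Then the nonzero elements of $\rho[a]^0$ are units, $e_{\rho[a]^0}$ reduces to $a^{-1}\bar\rho_a$, and reduction is an isomorphism $\rho[a]^0\cong\bar\rho[a]\cong(A/a)^k$.
\end{lem}

\begin{proof}
The polynomial $a^{-1}\rho_a=x\prod_{0\neq h\in\rho[a]}(1-x/h)$ is integral, so $v(h)\leq0$ for every $h\neq 0$ by Gauss's lemma. The factors with $v(h)<0$ reduce to $1$. This proves the first two claims, and the third follows because $\bar\rho_a$ is separable.
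\end{proof}

\subsection{Modular varieties}\label{ssMod}
By a \emph{hyperplane} of $\rho[\fn]$ we mean a submodule $H\cong(A/\fn)^{r-1}$. We write $H[\fm]=H\cap\rho[\fm]$. We take the following facts from the construction of $Y$ and $X$.

\begin{itemize}
\item[(F1)] $Y$ is an irreducible normal affine variety. It is the base change to $\Ci$ of the coarse moduli scheme $Y_F$ over $F$ of pairs $(\rho,H)$, where $\rho$ has rank $r$ and $H$ is a hyperplane of $\rho[\fn]$. The point $\boz$ corresponds to $\phi^{\boz}$ with the hyperplane
$$H_{\boz}=\exp_{\Lambda_{\boz}}\big(\fn^{-1}(Az_2+\cdots+Az_r)\big).$$
See \cite[\S\S5--6]{Drinfeld}, \cite[\S1]{Pink}, \cite[\S8]{BBP}.
\item[(F2)] $X_0^r(1)=\Proj\Ci[g_1,\dots,g_r]$, where $g_i$ is the coefficient of $x^{q^i}$ in $\rho_T$ and has weight $q^i-1$. The variety $X$ is normal, and forgetting $H$ extends to a finite morphism $\pi:X\to X_0^r(1)$ with $Y=\pi^{-1}(g_r\neq0)$. See \cite[\S\S4, 8]{Pink}.
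\end{itemize}

The lattice of $\phi^{\boz}/H_{\boz}[\fm]$ is $\fm^{-1}(A\fm z_1+Az_2+\cdots+Az_r)$, and scaling a lattice by $c$ multiplies its discriminant by $c^{1-q^r}$. Thus $\Theta_\fm$ is the invertible regular function on $Y_F$ given by
\begin{equation}\label{eqTheta}
\Theta_\fm(\rho,H)=\fm^{q^r-1}\,\frac{\Delta(\rho)}{\Delta(\rho/H[\fm])}.
\end{equation}

The chart $g_1\neq0$ of $X_0^r(1)$ is the affine space with coordinates $j_i=g_i/g_1^{(q^i-1)/(q-1)}$, $2\leq i\leq r$. Its open subset $U=\{j_r\neq0\}$ carries the Drinfeld module
$$
\phi_T(x)=Tx+x^q+j_2x^{q^2}+\cdots+j_rx^{q^r}.
$$
Every fibre of $\phi$ has automorphism group $\F_q^\times$, which preserves all hyperplanes. Therefore $V=\pi^{-1}(U)$ is the finite \'etale cover of $U$ classifying the hyperplanes of $\phi[\fn]$.

Put $K_0=\Ci(j_2,\dots,j_r)$ and $K=\Ci(X)$. The $K_0$-embeddings $K\to K_0^\sep$ correspond to the hyperplanes $H\subset\phi[\fn]\subset K_0^\sep$. Since $V$ is irreducible,
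\begin{equation}\label{eqTrans}
\Gal(K_0^\sep/K_0)\text{ acts transitively on the hyperplanes of }\phi[\fn].
\end{equation}
This also holds trivially in rank $1$, where the only hyperplane is $0$.

\section{Modular units}\label{sUnits}

\subsection{Algebraicity}
We write $\cO(Y)$, $\cO(U)$ and $\cO(V)$ for the rings of algebraic regular functions.

\begin{prop}\label{propAlg}
$(\cO(\Omega^r)^\times)^{\G_0^r(\fn)}=\cO(Y)^\times$.
\end{prop}

\begin{proof}
We must show that an invertible holomorphic function $f$ on $Y$ is algebraic. Consider first such a function on a smooth affine curve. Near a puncture it is a Laurent series without zeros on a punctured disc. Its Newton polygon then shows that one and the same term dominates at all small radii, so there are no terms of lower degree. The function is thus meromorphic on the complete curve, hence algebraic.

Now let $b\in\cO(V)$ and let $h=\Tr_{V/U}(bf)$, a holomorphic function on $U\cong\mathbb{A}^{r-2}\times\mathbb{G}_m$. Fix $i$ and expand $h=\sum_k h_kj_i^k$, with $h_k$ holomorphic in the other coordinates. The zero set of a nonzero $h_k$ is closed and nowhere dense. By Baire's theorem we can fix the other coordinates so that no nonzero $h_k$ vanishes. This defines a line in $U$ (punctured if $i=r$) whose preimage in $V$ is a smooth affine curve. There $f$ is algebraic, so $h$ is algebraic on the line, and only finitely many $h_k$ are nonzero. As $i$ was arbitrary, $h\in\cO(U)$.

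The trace pairing of the finite \'etale cover $V\to U$ is perfect, so $f=\sum_\nu\Tr_{V/U}(b_\nu f)\,b_\nu'$ for suitable $b_\nu,b_\nu'\in\cO(V)$. Hence $f\in\cO(V)$. Finally, a rational function which is holomorphic on $Y$ is regular on $Y$, because the analytic local rings are faithfully flat over the algebraic ones.
\end{proof}

\subsection{Roots of $\Theta_\fn$}

\begin{prop}\label{propRoot}
Let $\fn\neq1$. The largest $m$ for which $\Theta_\fn$ is an $m$-th power in $\cO(Y)^\times$ is $d=\gcd(q^r-1,|\fn|-1)$.
\end{prop}

\begin{proof}
By \eqref{eqKey} and \eqref{eqTheta}, we have in $K$
$$
\Theta_\fn=(\fn\,\ell(H))^{q^r-1}\,j_r^{\,1-|\fn|^{r-1}}.
$$
Both exponents are divisible by $d$. So $\Theta_\fn$ has a $d$-th root in $K$, and this root lies in $\cO(Y)^\times$ because $Y$ is normal.

For the converse we construct two points of $Y_F$ over $F(\!(t)\!)$. For $k=1$ or $k=r-1$, let
$$
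\rho_T(x)=Tx+x^{q^k}+tx^{q^r},
$$
and let $M=\rho[\fn]^0\cong(A/\fn)^k$, taken for the $t$-adic valuation. This submodule is Galois stable because $F(\!(t)\!)$ is complete. Since $\bar\rho_\fn$ is monic, Lemma \ref{lemRed} gives $\ell(M)\equiv\fn^{-1}\pmod t$. By \eqref{eqKey},
$$
\Delta(\rho/M)=\fn^{q^r-1}t^{|\fn|^k}+\cdots,
$$
where the dots stand for higher powers of $t$. Let $y_\infty=(\rho,M)$ with $k=r-1$, and let $y_0=(\rho/M,e_M(\rho[\fn]))$ with $k=1$. From \eqref{eqTheta} and \eqref{eqScalar} we get
$$
\Theta_\fn(y_\infty)=t^{1-|\fn|^{r-1}}+\cdots,\qquad
\Theta_\fn(y_0)=\fn^{q^r-1}t^{|\fn|-1}+\cdots.
$$

Suppose $\Theta_\fn=f^m$ with $f\in\cO(Y)=\cO(Y_F)\otimes_F\Ci$. Then $f(y_0)$ and $f(y_\infty)$ lie in $\Ci(\!(t)\!)$. The order in $t$ at $y_0$ shows that $m$ divides $|\fn|-1$. In particular, $m$ is prime to $q$. Let $\lambda$ be the leading coefficient of $f(y_0)$ divided by that of $f(y_\infty)$. Then
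$$
\lambda^m=\fn^{q^r-1},
$$
so $\lambda$ is separable over $F$. Any $\sigma\in\Aut(\Ci/F)$ fixes $\Theta_\fn$. As $Y$ is irreducible, $\sigma$ multiplies $f$ by a constant root of unity, and therefore fixes the ratio $\lambda$. Hence $\lambda\in F$. Taking the valuation at a prime factor of $\fn$, we conclude that $m$ divides $q^r-1$.
\end{proof}

\section{Cuspidal divisors}\label{sCusps}

\subsection{Orders at the cusps}
By (F2), the cusps correspond to the extensions to $K$ of the $j_r$-adic valuation of $K_0$, and $\deg(c)$ is the residue degree. Fix an extension $v$ to $K_0^\sep$, with $v(j_r)=1$, and let $G\supset I$ be its decomposition and inertia groups. A hyperplane $H\subset\phi[\fn]$ embeds $K$ in $K_0^\sep$ and so determines a cusp $c$. By the theory of extensions of valuations \cite[Ch.\ II, \S\S8--9]{Neukirch}, this identifies the cusps with the $G$-orbits of hyperplanes. Moreover, if $e$ is the ramification index of $c$, then
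\begin{equation}\label{eqef}
\ord_c=e\cdot v,\qquad e\leq\#(I\cdot H),\qquad e\cdot\deg(c)=\#(G\cdot H).
\end{equation}

The reduction $\bar\phi$ is the module of \S\ref{ssMod} in rank $r-1$, over the residue field $\Ci(j_2,\dots,j_{r-1})$. By Lemma \ref{lemRed}, $\phi[\fn]^0$ is a hyperplane. Define the \emph{type} of $H$ to be the product $\fd$ of the primes $\fp\mid\fn$ for which $H[\fp]\neq\phi[\fp]^0$. For $\fm\mid\fn$ put
$$
D_\fm=\Delta(\phi/H[\fm])\in K,\qquad\text{so that}\qquad\Theta_\fm=\fm^{q^r-1}D_1/D_\fm.
$$

\begin{lem}\label{lemVal}
If $H$ has type $\fd$ and $\fa=\gcd(\fm,\fd)$, then $v(D_\fm)=|\fm/\fa|^{r-1}/|\fa|$.
\end{lem}

\begin{proof}
Let $M\subset M'$ be submodules of $\phi[\fn]$ with $M'\subset M+\phi[\fn]^0$. A nonzero element of $e_M(M')$ has the form $e_M(x)=x\prod(1-x/h)$ with $x\in\phi[\fn]^0$ and $x\notin M$. Here $x$ is a unit. So is each factor $1-x/h$: this is clear if $v(h)<0$, and otherwise $h$ and $h-x$ are nonzero elements of $\phi[\fn]^0$. Thus $\ell(e_M(M'))$ is a unit, and \eqref{eqKey} gives
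$$
v(\Delta(\phi/M'))=[M':M]\cdot v(\Delta(\phi/M)).
$$
Apply this first to $H[\fa]\subset\phi[\fa]=H[\fa]+\phi[\fa]^0$. The left side is $1$ by \eqref{eqScalar}, so $v(D_\fa)=1/|\fa|$. Then apply it to $H[\fa]\subset H[\fm]=H[\fa]\oplus\phi[\fm/\fa]^0$.
\end{proof}

\begin{prop}\label{propCusps}
For each $\fd\mid\fn$, the hyperplanes of type $\fd$ form one $G$-orbit, so $X$ has exactly $2^s$ cusps $c_\fd$. With $\fa=\gcd(\fm,\fd)$, we have
$$
\ord_{c_\fd}(D_\fm)=|\fd/\fa|\cdot|\fm/\fa|^{r-1},\qquad
\deg(c_\fd)=\prod_{\fp\mid\fd}\frac{|\fp|^{r-1}-1}{|\fp|-1}.
$$
\end{prop}

\begin{proof}
The group $G$ preserves $\phi[\fn]^0$, hence preserves types. If $H$ has type $\fd$, then $W=H\cap\phi[\fd]^0$ is a hyperplane of $\phi[\fd]^0\cong\bar\phi[\fd]$. Every such $W$ arises from exactly $|\fd|$ hyperplanes of type $\fd$. Indeed, for each $\fp\mid\fd$ one has to choose a line in the plane $\phi[\fp]/W[\fp]$ other than $\phi[\fp]^0/W[\fp]$.

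By Lemma \ref{lemRed}, $I$ acts trivially on $\phi[\fn]^0$, so it permutes these $|\fd|$ hyperplanes. On the other hand, $v(D_\fd)=1/|\fd|$ by Lemma \ref{lemVal}. Hence
$$
|\fd|\leq e\leq\#(I\cdot H)\leq|\fd|.
$$
So $e=|\fd|$, and $I$ is transitive on the hyperplanes of type $\fd$ with a given $W$. Next, $G$ maps onto the absolute Galois group of the residue field. By \eqref{eqTrans} in rank $r-1$ and level $\fd$, it is transitive on the set of all $W$. This proves the first claim. The formulas follow from Lemma \ref{lemVal} and \eqref{eqef}, since the displayed product is the number of $W$.
\end{proof}

\subsection{Cuspidal divisor groups}
Let $\cD\cong\Z^{2^s}$ be the group of divisors supported on the cusps, and let $\cD^0$ be the kernel of $\deg$. Since $\deg(c_1)=1$, we have $\cD=\Z c_1\oplus\cD^0$.

\begin{proof}[Proof of Theorem \ref{thmA}]
By Proposition \ref{propAlg}, the group in question is $\cO(Y)^\times/\Ci^\times$. It embeds in $\cD$ by $f\mapsto\dv(f)$, because $X$ is normal and projective. The norm of $f$ to $K_0$ has divisor $\pi_\ast\dv(f)$, which is $\deg(\dv f)$ times the cusp of $X_0^r(1)$. No nonzero multiple of a prime divisor on a normal projective variety is principal. Hence $\dv(f)$ lies in $\cD^0\cong\Z^{2^s-1}$.

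By Proposition \ref{propCusps}, the matrix $(\ord_{c_\fd}D_\fm)_{\fd,\fm\mid\fn}$ is the Kronecker product
$$
\bigotimes_{\fp\mid\fn}\begin{pmatrix}1&|\fp|^{r-1}\\ |\fp|&1\end{pmatrix}.
$$
Each factor has determinant $1-|\fp|^r\neq0$, so the columns are linearly independent. The divisor of $\Theta_\fm$ is column $1$ minus column $\fm$. The $2^s-1$ divisors $\dv(\Theta_\fm)$, $\fm\neq1$, are therefore independent, and they span a subgroup of finite index in $\cD^0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Since $Y$ is normal, the principal divisors in $\cD$ are those of the elements of $\cO(Y)^\times$. We have just seen that they form a subgroup of finite index in $\cD^0$. This proves (1), and it shows that a divisor in $\cD$ has finite order in $\Cl(X)$ exactly when its degree is $0$.

If $r=2$, every cusp has degree $1$, so the differences of cusps generate $\cD^0$. If $r\geq3$ and $\fn\neq1$, then $c_\fn-c_1$ has positive degree. This proves (2).

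Let $\fn=\fp$, and put $[\infty]=c_1$ and $[0]=c_\fp$. Then $\cD^0$ is generated by $[0]-w[\infty]$, and Proposition \ref{propCusps} gives
\begin{equation}\label{eqDiv}
\dv(\Theta_\fp)=(|\fp|-1)[0]-(|\fp|^{r-1}-1)[\infty]=(|\fp|-1)\big([0]-w[\infty]\big).
\end{equation}
By Proposition \ref{propRoot}, $\Theta_\fp$ is the $d$-th power of a generator of $\cO(Y)^\times/\Ci^\times\cong\Z$, where $d=\gcd(q^r-1,|\fp|-1)$. So the principal divisors in $\cD$ are the multiples of $N([0]-w[\infty])$, with $N=(|\fp|-1)/d$, and $\cT^r(\fp)$ has order $N$. In $\Cl(X-[0])=\Cl(X)/\Z[0]$, the image of $\cC^r(\fp)$ is generated by $[\infty]$. Its order is $Nw$, which equals \eqref{eqPW}.
\end{proof}

The failure of \cite[Thm.\ 1.2]{PW} can also be checked from (F1) and (F2) alone.

\begin{example}\label{exT}
A hyperplane $H\subset\rho[T]$ is an $\F_q$-subspace of dimension $r-1$. Giving one amounts to giving a factorization
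$$
\rho_T=(Tx+bx^q)\circ(x+a_1x^q+\cdots+a_{r-1}x^{q^{r-1}}),
$$
whose right factor is $e_H$. Give $b$ weight $q-1$ and $a_i$ weight $q^i-1$. Comparing degrees in $x$, we see that $g_1,\dots,g_r$ vanish together only if $b$ and all the $a_i$ do. So $\Proj\Ci[b,a_1,\dots,a_{r-1}]$ is finite over $X_0^r(1)$. It is normal and has function field $K$, so it is $X_0^r(T)$.

Since $g_r=ba_{r-1}^q$, the cusps are $[\infty]=\{b=0\}$ and $[0]=\{a_{r-1}=0\}$. The complement of $[\infty]$ is an affine space, so $\Cl(X_0^r(T))$ is infinite cyclic, generated by $[\infty]$. The function $a_{r-1}/b^w$, with $w=(q^{r-1}-1)/(q-1)$, shows that $[0]$ is linearly equivalent to $w[\infty]$. Thus $[0]-[\infty]$ has infinite order for $r\geq3$, while \eqref{eqPW} predicts order $w$. As the class group is torsion-free, no other subgroup of it has order $w$ either.
\end{example}

\begin{rem}
The error in \cite{PW} occurs in the proof of Theorem 7.6, where it is claimed that $\sum_c\ord_c(f)=0$ for every modular unit $f$. The argument takes this sum to be multiplied by the degree of the covering under pullback to full level $\fn$. That omits the residue degrees of the cusps, which are all $1$ when $r=2$ but not in general. By \eqref{eqDiv}, the sum for $\Theta_\fp$ is $|\fp|-|\fp|^{r-1}$. The rank of the unit group, the largest invariant root of $\Theta_\fn$, and the order of $\Theta_\fp$ at $[\infty]$ found in \cite{PW} all agree with ours.
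\end{rem}

\end{document}
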